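\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\intercal}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}

\title{Discrepancy in thin symplectic families of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
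We count the points of the lattices $g\Lambda$, with $g\in\Sp(2n,\IR)$ and $n\ge2$, in an arbitrary nested family of Borel sets of volumes $v_t$. For \emph{every} lattice $\Lambda$, symplectic or not, the discrepancy is $O(v_t^{-1/2}(\log v_t)^{3/2+\epsilon})$ for almost every $g$, even when $g$ is confined to an explicit submanifold of dimension $8n-6$. For general symplectic lattices we determine the least Hausdorff dimension of a set of matrices that carries such a theorem: it is exactly $2n$. This strengthens results of Athreya--Konstantoulas and Kelmer--Yu, which require at least $2n^2+n$ random parameters.
\end{abstract}
\maketitle

\section{Introduction}

Fix $n\ge2$, put $d=2n$, and give $\IR^d$ the standard symplectic form $\langle x,y\rangle=x^\tr Jy$. Let $G=\Sp(2n,\IR)$. The lattices $g\IZ^d$ with $g\in G$ are called symplectic, and their dilates are called general symplectic. We start from an arbitrary lattice $\Lambda\subset\IR^d$, draw $g\in G$ from a probability measure $\nu$, and count the points of $g\Lambda$ with a weight $f$. The error in this count is
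\[
Tf(g)=\sum_{u\in\Lambda\setminus\{0\}}f(gu)-\frac1{\det\Lambda}\int_{\IR^d}f .
\]
When $g\Lambda$ is a Haar random symplectic lattice, $Tf$ has mean zero \cite{MS}. The basic question about its fluctuations is whether
\begin{equation}\label{eq:ms}
\int_G|Tf|^2\,d\nu\le C\|f\|_2^2\qquad\text{for all Borel }f\in L^1\cap L^2(\IR^d).
\end{equation}

Such a bound controls the discrepancy of the primitive points,
\[
D(B,\Lambda)=\left|\frac{\#(\Lambda_\prim\cap B)}{\vol(B)}-\frac1{\zeta(d)\det\Lambda}\right| .
\]
By a \emph{nested family} we mean increasing Borel sets $B_t$, $t>0$, with finite volumes $v_t\to\infty$. Using Rogers's formula \cite{Ro}, Schmidt \cite{Sc} proved that for each nested family
\begin{equation}\label{eq:schmidt}
D(B_t,g\Lambda)=O_{g,\epsilon}\bigl(v_t^{-1/2}(\log v_t)^{3/2+\epsilon}\bigr)\quad\text{as }t\to\infty,\text{ for all }\epsilon>0,
\end{equation}
for almost every $g\in\GL(d,\IR)$. Athreya and Konstantoulas \cite{AK} asked what survives on the much smaller space of general symplectic lattices. Their main theorem gives $D=O(v_t^{-\delta})$ almost everywhere on that space for some $\delta>0$, under a geometric condition on the sets $B_t$. The strongest result we know of is due to Kelmer and Yu \cite{KY}. They removed the condition and obtained Schmidt's bound for Haar almost every symplectic lattice. (They state it with $\log^2v_t$, and their argument gives \eqref{eq:schmidt}.) Holm and Kim \cite{HK} have since made the symplectic second moment formula fully explicit; see also \cite{CH}.

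All of these works rest on exact formulas for an invariant measure. No such formula is available if $g$ is restricted to a thin subset of $G$. Nor is one available if the symplectic form is not proportional to an integral form on $\Lambda$, since then the orbit $G\Lambda$ has infinite volume. We treat both situations.

To state the results, let $\Omega$ be the set of real $d\times2$ matrices $X=(x,y)$ of rank two, and put $\omega(X)=\langle x,y\rangle$.

\begin{defin}
A smooth submanifold $M\subset G$ is \emph{nondegenerate} if, for every $U\in\Omega$, the map $g\mapsto gU$ is a submersion from $M$ to the hypersurface $\{X\in\Omega:\omega(X)=\omega(U)\}$.
\end{defin}

By Witt's theorem $G$ itself is nondegenerate. We shall see that so is a neighborhood of the identity in the $(8n-6)$-dimensional family
\begin{equation}\label{eq:family}
\exp(J\Sigma),\qquad \Sigma=\bigl(a_{i+j}+(i-j)^2b_{i+j}\bigr)_{1\le i,j\le d},\quad a_k,b_k\in\IR .
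\end{equation}
Our substitute for a second moment formula is the following.

\begin{thm}\label{thm:ms}
\textup{(a)} The bound \eqref{eq:ms} holds, with $C=C(\Lambda,\nu)$, for every lattice $\Lambda$ and every probability measure $\nu$ with a smooth compactly supported density on a nondegenerate submanifold.

\textup{(b)} If $\Lambda$ is general symplectic, then \eqref{eq:ms} holds for some probability measure $\nu$ on $G$ whose support is compact and has upper Minkowski dimension at most $2n$.
\end{thm}

It leads to our main theorem.

\begin{thm}\label{thm:main}
Let $\Lambda$ be any lattice in $\IR^{2n}$, $n\ge2$.

\textup{(a)} Let $M\subset G$ be nondegenerate. For every nested family, \eqref{eq:schmidt} holds for almost every $g\in M$.

\textup{(b)} If $\Lambda$ is general symplectic, there is a probability measure $\nu$ on $G$, whose support is compact and has Hausdorff and Minkowski dimension $2n$, such that for every nested family \eqref{eq:schmidt} holds for $\nu$-almost every $g$.

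\textup{(c)} The dimension in \textup{(b)} is optimal. If $\mathcal Z\subset\GL(2n,\IR)$ has $2n$-dimensional Hausdorff measure zero, there is a nested family with $v_t=t$ such that $g\Lambda\cap B_t=\emptyset$ for all $g\in\mathcal Z$ and all $t$.
\end{thm}

The measure in (b) is chosen before the sets $B_t$. The same bounds hold for the count of all lattice points. The theorem of Kelmer and Yu is the case $\Lambda=\IZ^d$, $M=G$ of (a). The main theorem of \cite{AK}, and Schmidt's theorem in these dimensions, follow from (a) by Fubini's theorem. Our error term is still Schmidt's. The improvement is that the hypothesis on the lattice disappears, and that for the lattices of \cite{AK,KY} the dimension drops to its least possible value. We do not know whether (b) holds for all lattices, or how far $8n-6$ can be lowered for smooth families.

For Theorem \ref{thm:ms}(a) we write the second moment as a superposition of kernels with phases $\alpha\langle x,y\rangle$. The geometric part of the argument bounds such a superposition by almost orthogonality, in the manner of Calder\'on and Vaillancourt \cite{CV}. The arithmetic part counts nearly parallel vectors in $\Lambda$ and its dual. It uses successive minima, as in work on values of quadratic forms \cite{Go}. Neither part may lose a logarithm of the scale, because the volume of a Borel set says nothing about its position or regularity. For (b) we thin out a smooth measure one scale at a time. This requires a mean square bound on small balls in $G$, and the fact that the second moment at high frequencies is controlled by the first moment.

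\section{Orbits of pairs and their measures}

After a dilation we may assume $\det\Lambda=1$. Let $\Lambda^\circ=\{v:\langle v,\Lambda\rangle\subset\IZ\}$ and $e(t)=e^{2\pi it}$. The letter $A$ denotes an arbitrarily large exponent. We fix a smooth even $\kappa:\IR\to[0,1]$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

\begin{lemma}
Near the identity, \eqref{eq:family} is a nondegenerate manifold of dimension $8n-6$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the space of matrices $\Sigma$ in \eqref{eq:family}. Each of the $2d-1$ antidiagonals contributes two parameters, except for the four shortest, which contribute one. Thus $\dim\mathcal V=4d-6$.

We use an argument with diagonals as in \cite{CMW}. Let $C\ne0$ be symmetric and orthogonal to $\mathcal V$. On its first nonzero antidiagonal we have $\sum C_{ij}=\sum(i-j)^2C_{ij}=0$. So nonzero entries occur there for at least three values of $|i-j|$, and there are at least five of them. They form the diagonal of a triangular minor, so $C$ has rank at least five.

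Now suppose that $\xi^\tr\Sigma x+\eta^\tr\Sigma y=0$ for all $\Sigma\in\mathcal V$. The symmetric part of $x\xi^\tr+y\eta^\tr$ has rank at most four, hence vanishes, and the relation holds for all symmetric $\Sigma$. Therefore, at the identity, the differential of $g\mapsto g(x,y)$ has the same image on our family as on $G$. This is an open condition that depends only on the plane spanned by $x$ and $y$, and the Grassmannian is compact.
\end{proof}

For $X=(x,y)\in\Omega$ let $\Delta=\Delta(X)=|x\wedge y|$, and let $r=r(X)$ be the length of a shortest nonzero vector of $X\IZ^2$. Then $r^2\le2\Delta$. Until the end of Section \ref{sec:arith}, $\nu$ has a smooth, compactly supported, possibly signed density $\psi$ on a nondegenerate $M$, and constants may depend on $\Lambda$ and $\nu$.

\begin{lemma}\label{lem:w}
\textup{(i)} There is a smooth function $w$ on $\Omega\times\Omega$, invariant under the diagonal right action of $\GL(2,\IR)$ and compactly supported modulo that action, such that
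\[
\int F(gU)\,d\nu(g)=\int F(X)\,\Delta(X)^{1-d}w(X,U)\,\delta_0(\omega(X)-\omega(U))\,dX
\]
for all $U\in\Omega$ and continuous $F$. Here $\delta_0$ is the Dirac distribution.

\textup{(ii)} For $u\in\IR^d\setminus\{0\}$, the image of $\nu$ under $g\mapsto gu$ has a density $\rho_u(x)$. It is smooth and homogeneous of degree $-d$ in $(x,u)$, and supported where $|x|\asymp|u|$. If $\rho=\sum_{u\in\Lambda\setminus\{0\}}\rho_u$, then $\rho-\nu(G)$ is a Schwartz function.

If $M=G$ and $\psi$ is supported in a fixed compact set, then the supports above lie in fixed sets, and the derivatives of order $k$ of $w$ and $\rho_u(x)$ are $O_k(\|\psi\|_{C^k})$ on compact sets.
\end{lemma}

\begin{proof}
The map $(g,U)\mapsto(gU,U)$ is a submersion into the closed hypersurface $\omega(X)=\omega(U)$ of $\Omega\times\Omega$. Integration along its fibers defines $w$ on this hypersurface. The function $w$ is $\GL(2,\IR)$-invariant because $\Delta^{1-d}\delta_0(\omega(X)-\omega(U))\,dX$ is. The action is free and proper, so we can extend $w$ by means of a tubular neighborhood in the quotient.

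The density $\rho_u$ is obtained in the same way. Since $G$ preserves volume, $\int\rho_u(x)\,du=\nu(G)$. Poisson summation gives, for $x\neq0$ and any $R>0$,
\begin{equation}\label{eq:rho}
\rho(x)-\nu(G)=\sum_{v\in\Lambda^\circ\setminus\{0\}}\int\rho_u(x/R)\,e(R\langle v,u\rangle)\,du .
\end{equation}
Taking $R\asymp|x|$ shows that all derivatives decay rapidly, and $\rho$ vanishes near the origin. None of these constructions loses derivatives, which gives the last assertion.
\end{proof}

For a function $S$ on $\Omega$, let $|S|_*(X)$ be the maximum of $|\mathcal DS(X)|$ over all products $\mathcal D$ of at most $5d$ of the vector fields $X\mapsto E_{ij}X$, where the $E_{ij}$ are the elementary $d\times d$ matrices. These fields span every tangent space of $\Omega$ and commute with the right action of $\GL(2,\IR)$. Hence, for $Y$ in a compact subset of $\Omega$ and uniformly in $\sA\in\GL(2,\IR)$, the quantity $|S|_*(Y\sA)$ is comparable to the largest derivative of order at most $5d$ of $Y\mapsto S(Y\sA)$. We have $|\Delta|_*+|\omega|_*\ll\Delta$, and $\mathcal D|Xc|^2\ll|Xc|^2$ for $c\in\IR^2$. For functions on $\IR^d$ we use the norm
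\[
\|h\|_\cS=\max_{|\beta|\le5d}\ \sup_x\,(1+|x|)^{5d}|\partial^\beta h(x)| .
\]

\section{Expansion of the second moment}

For $f,f'\in C_c^\infty(\IR^d)$ put $F(x,y)=f(x)\overline{f'(y)}$ and
\[
Q_\nu(f,f')=\int Tf\,\overline{Tf'}\,d\nu .
\]
We identify a kernel $k$ with the form $\int Fk$, and norms of forms and kernels are operator norms on $L^2(\IR^d)$.

The plan is to apply Poisson summation in the longer vector of a reduced basis of $X\IZ^2$. For primitive $c\in\IZ^2$ set
\[
\chi_c(X)=\frac{\kappa(|Xc|^2/2\Delta)}{\sum_{c'}\kappa(|Xc'|^2/2\Delta)},
\]
with $c'$ running over primitive vectors. If $\chi_c(X)\ne0$ then $|Xc|\le4r$, since either $Xc$ is a shortest vector or $|Xc|^2\le4\Delta\le4r|Xc|$. So the denominator is at least $1$ and has $O(1)$ nonzero terms. Thus $\sum_c\chi_c=1$ and $|\chi_c|_*\ll1$.

\begin{prop}\label{prop:exp}
There is an expansion, absolutely convergent for each $f,f'$,
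\[
Q_\nu=Q^0+\sum_{u\in\Lambda\setminus\{0\}}\ \sum_{v\in\Lambda^\circ\setminus\{0\}}Q_{u,v}
\]
with the following properties.

\textup{(i)} $\|Q^0\|\ll|\nu(G)|+\|\rho-\nu(G)\|_\cS$, with a constant depending only on $d$.

\textup{(ii)} $Q_{u,v}$ has kernel $\int_\IR e(\alpha\omega(X))S_{u,v}(X,\alpha)\,d\alpha$, where $S_{u,v}$ vanishes unless $|u|\asymp r$ and $|\alpha|\Delta\ge1$, and
\begin{equation}\label{eq:symbol}
|S_{u,v}|_*\ll_A\Delta r^{-d}\bigl(1+\Delta|v-\alpha u|/r\bigr)^{-A}.
\end{equation}

\textup{(iii)} If $v=\beta u$ with $\beta\in\IR$, this kernel equals $e(\beta\omega(X))\sum_c\chi_c(X)\rho_u(Xc)$.
\end{prop}

\begin{proof}
Expanding the product gives
\[
Q_\nu(f,f')=\sum_{u,u'\in\Lambda\setminus\{0\}}\int F(gu,gu')\,d\nu-\int F(x,y)\bigl(\rho(x)+\rho(y)-\nu(G)\bigr)\,dx\,dy .
\]
A dependent pair is uniquely $(pu_0,qu_0)$, with $u_0\in\Lambda\setminus\{0\}$ and coprime $p\ge1$, $q\ne0$. These pairs contribute $\sum_{p,q}\int F(px,qx)\rho(x)\,dx$. This form has norm at most $\|\rho\|_\infty\sum|pq|^{-n}$, and we put it into $Q^0$.

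For the independent pairs, choose $\gamma_c\in\SL(2,\IZ)$ with first column $c$, and let $F_c(X)=(\chi_cF)(X\gamma_c^{-1})$. Since $\Lambda^2\gamma_c=\Lambda^2$, Poisson summation gives
\[
\sum_{U\in\Lambda^2\cap\Omega}F(gU)=\sum_c\sum_{u\in\Lambda\setminus\{0\}}\sum_{v\in\Lambda^\circ}\int F_c(gu,g\eta)\,e(\langle v,\eta\rangle)\,d\eta .
\]
On the support of $F_c(gu,\cdot)$ we have $\Delta\ge|gu|^2/4\gg1$. So this function is smooth with compact support, only finitely many $(c,u)$ occur, and the sum over $v$ converges rapidly. By Lemma \ref{lem:w}, the $\nu$-integral of the term $(c,u,v)$ is the form with kernel $\chi_c(X)\int e(\alpha\omega(X))I_{u,v}(X\gamma_c,\alpha)\,d\alpha$, where
\[
I_{u,v}(X,\alpha)=\Delta^{1-d}\int w(X,(u,\eta))\,e(\langle v-\alpha u,\eta\rangle)\,d\eta .
\]
Summing over $c$ defines $Q_{u,v}$. If $v=\beta u$, then $\langle v,\eta\rangle=\beta\langle gu,g\eta\rangle$, and the substitution $y=g\eta$ proves (iii), also for $\beta=0$.

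Since $\langle v,u\rangle\in\IZ$, the invariance of $w$ shows that $I_{u,v}(X\gamma_c,\alpha)$ does not depend on the choice of $\gamma_c$. At a given point where $\chi_c\ne0$, choose it so that $X\gamma_c=(x,y)$ has $|x\cdot y|\le|x|^2$. Then $|x|\asymp r$, $|y|\asymp\Delta/r$, and $(x/|x|,y/|y|)$ lies in a fixed compact subset of $\Omega$. So $w(X\gamma_c,(u,\eta))$ and its derivatives $\mathcal Dw$ are uniformly smooth bump functions of $\eta/|y|$, and they vanish unless $|u|\asymp r$. Integration by parts shows that $S'=\sum_c\chi_c(X)I_{u,v}(X\gamma_c,\alpha)$ satisfies \eqref{eq:symbol}.

To remove the range $|\alpha|\Delta<1$, let $\kappa_1$ be a bump function on $[1,2]$ with integral $1$, and put
\[
S_{u,v}=(1-\kappa(\alpha\Delta))S'+\Delta\kappa_1(\alpha\Delta)\int\kappa(\alpha'\Delta)\,e((\alpha'-\alpha)\omega(X))\,S'(X,\alpha')\,d\alpha' .
\]
This gives the same kernel. It satisfies \eqref{eq:symbol}, because the right side of \eqref{eq:symbol} varies by a bounded factor on $|\alpha|\Delta\le2$. This proves (ii).

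The rest of $Q^0$ consists of the terms with $v=0$ and the last integral in the first display of the proof. With $\rho_0=\rho-\nu(G)$, their combined kernel is
\[
\sum_c\chi_c(X)\rho_0(Xc)-\rho_0(x)-\rho_0(y).
\]
We claim that it is $O(\|\rho_0\|_\cS\,\mathcal E(X))$, where
\[
\mathcal E(X)=\sum_{pq\ne0}(1+|px+qy|)^{-d-1}.
\]
This is clear for the terms $c=(p,q)$ with $pq\ne0$. As $\rho_0$ is even, the terms $c=\pm(1,0)$ cancel $-\rho_0(x)$ unless some other $\chi_c(X)$ is nonzero. In that case $|Xc|\le4|x|$. Using $c$, or $(1,1)$ if $c=\pm(0,1)$, we find $(1+|x|)^{-d-1}\ll\mathcal E(X)$. The same argument applies to $y$, which proves the claim. By Young's inequality the term $(p,q)$ of $\mathcal E$ has norm $O(|pq|^{-n})$, and (i) follows.
\end{proof}

By absolute convergence, norm bounds for sums of the $Q_{u,v}$ need only be proved uniformly for finite subsums. We use this below without comment. The terms in (iii) correspond to the Fourier term in the formula of Holm and Kim \cite{HK}.

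\section{The geometric part: oscillatory kernels}

We use the integral form of the Cotlar--Stein lemma \cite{CV}. It says that if $P_\sigma$ is a uniformly bounded measurable family of operators with
\[
\sup_\sigma\int\bigl(\|P_\sigma^*P_{\sigma'}\|^{1/2}+\|P_\sigma P_{\sigma'}^*\|^{1/2}\bigr)\,d\mu(\sigma')\le K,
\]
then the integral of $P_\sigma$ over any set of finite measure has norm at most $K$.

Write $X'\sim X$ if $\frac12|Xc|\le|X'c|\le2|Xc|$ for all $c\in\IR^2$, and let $\ell(X)=\Delta(X)/\sqrt{|x||y|}$.

\begin{lemma}\label{lem:osc}
Let $\tau$ be Lebesgue measure or a point mass on $\IR\setminus\{0\}$. Let $S(X,\alpha)$ be smooth in $X$, and suppose that $\int|S|\,d\tau$ is locally integrable on $\IR^d\times\IR^d$. Put $m(X,\alpha)=\sup_{X'\sim X}|S|_*(X',\alpha)$. Then the kernel $\int e(\alpha\omega(X))S(X,\alpha)\,d\tau(\alpha)$ has norm
\[
\ll\sup_{(x,y)\in\Omega}\min(1,\ell(x,y))^{1/2}\int\Bigl(m\bigl((x,y/\alpha),\alpha\bigr)+m\bigl((x/\alpha,y),\alpha\bigr)\Bigr)\frac{d\tau(\alpha)}{|\alpha|^n}.
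\]
\end{lemma}

\begin{proof}
Regard $\GL(2,\IR)$ as a subset of $\Omega$ by adding zero rows, and let $d\sA$ be its Haar measure. Take a bump function $\kappa_0(Y)$ depending only on $Y^\tr Y$ and supported on $Y\sim I$. The integral $\int\kappa_0(X\sA^{-1})\,d\sA$ does not depend on $X$, and we normalize it to be $1$. Our operator is then $\int P_\sigma\,d\mu(\sigma)$, where $\sigma=(\sA,\alpha)$,
\[
d\mu=m(\sA,\alpha)|\alpha|^{-n}\,d\sA\,d\tau(\alpha),
\]
and $P_\sigma$ has kernel $|\alpha|^ne(\alpha\omega(X))W_\sigma(X\sA^{-1})$. The functions $W_\sigma$ are bounded in $C^{5d}$ and supported on $Y\sim I$.

Let $\sB=\sA\,\diag(1,\alpha)$ have columns $a,b$, and put $\ell=\ell(\sB)$. A unitary dilation in $y$ turns the kernel of $P_\sigma$ into $e(\langle x,y\rangle)W_\sigma(X\sB^{-1})$, and such dilations do not affect $\|P_\sigma^*P_{\sigma'}\|$. For fixed $y$, the function $W_\sigma(X\sB^{-1})$ is a bump in $x$ of width $h=\Delta(\sB)/|b|$. For fixed $x$, it is a bump in $y$ of width $\Delta(\sB)/|a|$. Schur's test gives
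\begin{equation}\label{eq:thin}
\|P_\sigma\|\ll\ell^d .
\end{equation}
Use primes for the data of $\sigma'$, and let $h_0=\min(h,h')$. The kernel of $P_\sigma^*P_{\sigma'}$ vanishes unless $|a|\asymp|a'|$. By integration by parts in $x$ it is
\begin{equation}\label{eq:PP}
O\bigl(h_0^d(1+h_0|y-y'|)^{-5d}\bigr).
\end{equation}
In particular $\|P_\sigma\|\ll1$.

Attach to $X$ the point $z(X)=(x\cdot y+i\Delta)/|x|^2$ of the upper half plane, and write $z=z(\sB)$ and $z'=z(\sB')$. If $X\sim\sB$, then $z(X)$ is at bounded hyperbolic distance from $z$. Call $\sB'$ \emph{far} if the hyperbolic distance from $z$ to $z'$ exceeds a large constant. Since $|z(x,y)-z(x,y')|\le|y-y'|/|x|$, in the far case the kernel \eqref{eq:PP} is supported on $|y-y'|\gg|a||z-z'|$.

Consider the points $\eta=|a|\sqrt z$ and $\eta'=|a|\sqrt{z'}$ of the first quadrant. We have $h=\ell/\sqrt{|z|}$, $h'=\ell'/\sqrt{|z'|}$ and $|\sqrt z+\sqrt{z'}|^2\ge\max(|z|,|z'|)$. Hence $h_0|a||z-z'|\ge\min(\ell,\ell')|\eta-\eta'|$. For far $\sB'$, Schur's test now gives
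\begin{equation}\label{eq:far}
\|P_\sigma^*P_{\sigma'}\|^{1/2}\ll\bigl(1+\min(\ell,\ell')|\eta-\eta'|\bigr)^{-2d}.
\end{equation}
On $|a'|\asymp|a|$, the number $\ell'\asymp\operatorname{Im}(\eta'^2)/|\eta'|$ is comparable to the distance from $\eta'$ to the boundary of the quadrant. Haar measure on this set projects to a constant multiple of hyperbolic area in $z'$, which is $\asymp\ell'^{-2}d\eta'$.

Split the parameters into class $0$, where $\ell\ge1$, and classes $j\ge1$, where $2^{-j}\le\ell<2^{1-j}$. We claim that within class $j$, the quantity $\|P_\sigma^*P_{\sigma'}\|^{1/2}$ has a majorant that depends only on $\sB,\sB'$ and has $d\sB'$-integral $O(2^{-j})$. The $\sB'$ with $|a'|\asymp|a|$ that are not far have measure $O(1)$, and for them $\|P_\sigma\|\ll\min(1,\ell^d)$ suffices. For far $\sB'$ in class $0$ we integrate \eqref{eq:far}. For far $\sB'$ in class $j\ge1$, a geometric mean of \eqref{eq:thin} and \eqref{eq:far} gives the majorant $\ell^{d-1}(1+\ell|\eta-\eta'|)^{-2}$. Here $\eta'$ ranges over two strips of width $O(\ell)$, so the integral is $O(\ell^{d-3})=O(2^{-j})$. This proves the claim.

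Since $\sA'=(a',b'/\alpha')$ and $d\sA'=d\sB'$, it follows that within class $j$
\[
\int\|P_\sigma^*P_{\sigma'}\|^{1/2}\,d\mu(\sigma')\ll2^{-j}\sup_{\sB'\text{ in class }j}\int m\bigl((a',b'/\alpha'),\alpha'\bigr)\frac{d\tau(\alpha')}{|\alpha'|^n}.
\]
Interchanging $x$ and $y$ gives the corresponding bound for $P_\sigma P_{\sigma'}^*$. The classes are the same, because $\ell(\sA\,\diag(\alpha,1))=\ell(\sB)$. Apply the Cotlar--Stein lemma to each class and sum over $j$.
\end{proof}

\section{The arithmetic part: nearly parallel vectors}\label{sec:arith}

For $|u|\gg1$ let $Z(u)=\{v:|v|\le|u|,\ |u\wedge v|\le1\}$. This symmetric convex set is comparable to a tube about $\IR u$ of length $|u|$ and radius $1/|u|$. By taking differences, we see that a translate of $\frac12Z(u)$ contains at most as many points of a given lattice as $Z(u)$ does.

\begin{lemma}\label{lem:pairs}
For $R\ge1$, the number $\mathcal N(R)$ of $(u,v)\in\Lambda\times\Lambda^\circ$ with $|u|,|v|\le R$ and $|u\wedge v|\le1$ is $O(R^d)$.
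\end{lemma}

\begin{proof}
Fix a small $\epsilon>0$. There are $O(R^d)$ pairs containing a vector of length at most $1$.

If both vectors are longer than $\epsilon R$, their lines make an angle $O_\epsilon(R^{-2})$. In either lattice, distinct lines spanned by vectors of length at most $R$ make an angle $\gg R^{-2}$. So each line has $O_\epsilon(1)$ partners. Two lines with primitive vectors $p,p'$ carry $O((R/|p|)^2+(R/|p'|)^2)$ pairs. As $d>2$, the total is $O_\epsilon(R^d)$.

In the remaining pairs the shorter vector, say $v$, has length in $(s/2,s]$ for a dyadic $s$ with $2\le s\le2\epsilon R$. Then $u$ lies in a union of $O(R/s)$ translates of $\frac12Z(v)$. Therefore
\[
\mathcal N(R)\le C_\epsilon R^d+C\sum_s(R/s)\,\mathcal N(s),
\]
with $C$ independent of $\epsilon$. For small $\epsilon$, induction over dyadic $R$ gives $\mathcal N(R)\le2C_\epsilon R^d$.
\end{proof}

By Proposition \ref{prop:exp}, the function $m$ attached to any sum of the $S_{u,v}$ vanishes for $|\alpha|\Delta<1/4$, and is bounded by a multiple of
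\[
m_0(X,\alpha)=\Delta r^{-d}\sum_{u,v\ne0}\Bigl(1+\frac{|u|+\Delta|v-\alpha u|}r\Bigr)^{-A}.
\]
The function $m_0$ is even in $\alpha$, and is unchanged when the columns of $X$ are interchanged or negated. So Lemma \ref{lem:osc} and the next proposition show that $Q_\nu$ is bounded. This is Theorem \ref{thm:ms}(a) for $f\in C_c^\infty$. General $f$ are treated in Section \ref{sec:metric}.

\begin{prop}
If $A$ is large and $t=|x\wedge y|\ge1/4$, then
\[
\int_0^\infty m_0\bigl((x,y/\alpha),\alpha\bigr)\,\alpha^{-n}\,d\alpha\ll1 .
\]
\end{prop}

\begin{proof}
Write $\alpha=a\beta$ with $a\in2^\IZ$ and $1\le\beta\le2$. Put $b=\max(a,1/a)$, $x_1=\sqrt a\,x$ and $y_1=y/\sqrt a$. On the lattice $\sqrt a\,\Lambda\times a^{-1/2}\Lambda^\circ$ consider the norm $|u|+t|v-\beta u|$. Let $\widetilde N_\beta(s)$ be the number of points of norm at most $s$, and let $N_\beta(s)$ count those with $u\ne0$ and $v\ne0$. After rescaling and a dyadic decomposition, our integral is
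\[
\ll\sum_{K=1,2,4,\dots}K^{d-A}\sum_aJ_{a,K},\qquad J_{a,K}=t\int_1^2\sigma(\beta)^{-d}N_\beta(\sigma(\beta))\,d\beta,
\]
where $\sigma(\beta)=Kr(x_1,y_1/\beta)\le s_1:=2K\sqrt t$. Write $\lesssim$ for inequalities up to a factor $O(K^C)$, with $C$ depending only on $d$. It suffices to prove that $J_{a,K}\lesssim b^{-1/4}$.

If $N_\beta(s)\ne0$, then both factors of the lattice contain nonzero vectors of length $O(s)$, so $s\gg\sqrt b$. We may therefore assume $s_1\gg\sqrt b$. We claim that for $s\le s_1$
\begin{equation}\label{eq:counts}
\widetilde N_\beta(s)\lesssim1+N_\beta(s),\qquad t\int_1^2N_\beta(s)\,d\beta\lesssim s^db^{1-n}.
\end{equation}
If one component of a point is zero, the other has length at most $s_1/t$. There are $O((1+\sqrt b\,s_1/t)^d)\lesssim1$ such points, which proves the first bound.

For the second we may suppose $a\ge1$. The other case is the same after exchanging the two factors and replacing $\beta$ by $1/\beta$. In the original variables we are counting $(u,v)\in\Lambda\times\Lambda^\circ$ with
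\[
0<|u|\le R=s/\sqrt a,\qquad|v-a\beta u|\le h=s\sqrt a/t .
\]
Each pair is counted for a set of $\beta$ of measure at most $2h/(a|u|)$. As $Rh\le4K^2$, the possible $v$ for a given $u$ lie in $\lesssim a$ translates of $\frac12Z(u)$. By Lemma \ref{lem:pairs} and partial summation,
\[
t\int_1^2N_\beta(s)\,d\beta\lesssim th\sum_{0<|u|\le R}\frac{\#(Z(u)\cap\Lambda^\circ)}{|u|}\ll thR^{d-1}=s^da^{1-n}.
\]
This proves \eqref{eq:counts}.

Let $\lambda_1\le\dots\le\lambda_{2d}$ be the successive minima for our norm. We use the standard estimate $\widetilde N_\beta(s)\asymp_d\prod_i(1+s/\lambda_i)$. The $\beta$ with $N_\beta(\sigma(\beta))\ne0$ fall into three cases.

\emph{Case 1: $r(x_1,y_1/\beta)$ is attained at one of the two columns.} Then $s/2\le\sigma(\beta)\le s$ for the fixed number $s=\min(s_1,K|x_1|,K|y_1|)$. By \eqref{eq:counts} the contribution is $\lesssim b^{1-n}$.

\emph{Case 2: $\lambda_d\le\sigma(\beta)$.} Then
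\[
\sigma(\beta)^{-d}\widetilde N_\beta(\sigma(\beta))\ll s_1^{-d}\widetilde N_\beta(s_1)\lesssim s_1^{-d}N_\beta(s_1),
\]
and the contribution is again $\lesssim b^{1-n}$.

\emph{Case 3: neither of the above.} Suppose $s\le\sigma(\beta)<2s$ with $s$ dyadic, so that $s\gg\sqrt b$. There are nonzero integers $p,q$ with
\[
|\beta px_1+qy_1|\le s':=2\min(2s,|x_1|).
\]
Taking the wedge product with $y_1$ gives $|p|\le s'|y_1|/t$, and the triangle inequality gives $|q|\le4|p||x_1|/|y_1|$. Each $(p,q)$ confines $\beta$ to an interval of length $2s'/(|p||x_1|)$. Summing over $q$ and $p$, we find that these $\beta$ have measure $O(s^2/t)$. Since $\lambda_d>\sigma(\beta)$, we also have $\widetilde N_\beta(\sigma(\beta))\ll s^{(d-1)/2}\widetilde N_\beta(\sqrt s)$. By \eqref{eq:counts} their contribution is
\[
\lesssim s^{-(d+1)/2}\bigl(s^2+s^{d/2}\bigr)\ll s^{-1/2}.
\]
The sum over dyadic $s\gg\sqrt b$ is $O(b^{-1/4})$.
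\end{proof}

\section{The mean square on a small ball}

In this section and the next, $\Lambda=\Lambda^\circ=\IZ^d$. This suffices for Theorem \ref{thm:ms}(b), by a dilation and a right translation of $\nu$. Fix a right invariant Riemannian metric on $G$. Let $G_\delta$ be the closed $\delta$-ball about the identity, and let $\cK=G_1$. For small $\delta$, let $\phi_\delta$ be a smooth probability density on $G_\delta$ whose derivatives of order $k$ are $O_k(\delta^{-\dim G-k})$. For $g\in\cK$, let $Q^g$ and $\rho^g$ be the form $Q_\nu$ and the function $\rho$ attached to the right translate of $\phi_\delta$ by $g$.

The function $\rho^g$ vanishes on a fixed neighborhood of $0$. Integration by parts in \eqref{eq:rho} gives
\begin{equation}\label{eq:rhog}
|\partial^\beta(\rho^g-1)(x)|\ll_{A,\beta}\delta^{-C}(\delta|x|)^{-|\beta|}(1+\delta|x|)^{-A},
\end{equation}
where $C$ depends only on $d$. This also holds for $d=2$. We write $\lessapprox$ for inequalities that hold up to a factor $O_\epsilon(\delta^{-\epsilon})$ for every $\epsilon>0$. Let $\Pi_E$ be the orthogonal projection of $L^2(\IR^d)$ onto the span of the Hermite functions of degree at most $E$.

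\begin{prop}\label{prop:ball}
Let $E=\delta^{-C_1}$ with $C_1$ fixed. Then $\|\Pi_EQ^g\Pi_E\|\lessapprox\delta^{-d}$, uniformly for $g\in\cK$.
\end{prop}

\begin{proof}
Let $f=\Pi_Ef$ have norm $1$. Call a function negligible if each of its Schwartz seminorms is $O_A(\delta^A)$ for all $A$. Both $f$ and its Fourier transform are negligible outside a ball of radius $\delta^{-O(1)}$, and this is all we use about $f$. Since $Tf(hg)=T(f\circ g)(g^{-1}hg)$, we may replace $f$ by $f\circ g$ and bound the mean of $|Tf|^2$ over $G_{O(\delta)}$.

Apply smooth dyadic partitions of unity, first in space and then in frequency. Up to a negligible error, $f$ becomes a sum of $O(\log^2(1/\delta))$ pieces of norm $O(1)$. One piece is supported in $|x|\ll1/\delta$, and one has its Fourier transform supported in $|\xi|\ll1/\delta$. Each of the others is localized, up to a negligible error, to $|x|\asymp R$ and $|\xi|\asymp L$, where $1/\delta\le R,L\le\delta^{-O(1)}$. We treat one piece at a time and call it $f$.

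Suppose that $f$ is supported in $|x|\ll1/\delta$. Then $|\int f|^2\ll\delta^{-d}$. For $h$ uniform in $G_{O(\delta)}$, the point $hu$ has density $O((\delta|u|)^{-d})$ on a ball of radius $O(\delta|u|)$ about $u$. For $|u|\ll1/\delta$ these balls have bounded overlap. By the Minkowski and Cauchy--Schwarz inequalities, the mean of $|Tf|^2$ is
\[
\ll\delta^{-d}\sum_{0<|u|\ll1/\delta}|u|^{-d}\lessapprox\delta^{-d}.
\]
By Poisson summation, $Tf$ is unchanged when $f$ is replaced by its symplectic Fourier transform. This settles the second piece as well.

For the remaining pieces, $f(0)$ and $\int f$ are $O_A(\delta^A)$, so we may replace $Tf(h)$ by $\sum_{u\in\IZ^d}f(hu)$. Reorder the coordinates as $x=(x_1,z,x_2)$ with $z\in\IR^{d-2}$, so that $\langle x,x'\rangle=x_1x_2'-x_2x_1'+\langle z,z'\rangle$. Put $\mathbf e=(0,0,1)$ and
\[
\widetilde f(k,z,l)=\int f(k,z,x_2)\,e(-lx_2)\,dx_2 .
\]
For any nonzero $x,\xi$ there is a primitive $p\in\IZ^d$ with $\langle x,p\rangle\ne0$ and $\xi\cdot p\ne0$. Since $\Sp(2n,\IZ)$ is transitive on primitive vectors \cite{MS}, we have $p=\gamma\mathbf e$ for some $\gamma$ in that group. By compactness, we can cut each dyadic shell into boundedly many parts, and replace each resulting piece $f$ by $f\circ\gamma$ with $\gamma$ in a fixed finite set, so that the following holds. For all $h\in G_{O(\delta)}$, the function $\widetilde{f\circ h}$ is negligible outside a region
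\begin{equation}\label{eq:region}
|k|\asymp R,\qquad|l|\asymp L,\qquad|z|\ll R .
\end{equation}
We cut off smoothly to such a region whenever convenient.

By the invariance of Haar measure, it suffices to bound the mean of $|T(f\circ h_0)|^2$ for one probability measure on $G_{O(\delta)}$, uniformly in $h_0\in G_{O(\delta)}$. We absorb $h_0$ into $f$. Our measure is the law of $hh'\mathbf n(b,s)$, where
\[
\mathbf n(b,s)(x_1,z,x_2)=(x_1,\ z+x_1b,\ x_2+\langle z,b\rangle+sx_1).
\]
Here $b$ and $s$ are uniform with $|b|,|s|\le\delta$. The matrix $h'\in\Sp(d-2,\IR)$ acts on $z$ and has the density $\phi_\delta$ of that group. The law of $h$ is chosen in Step 3. Put $F_{k,l}=\widetilde{f\circ h}(k,\cdot,l)$. By Poisson summation in $x_2$, the lattice sum equals
\[
\sum_{k,l\in\IZ}e(kls)\,\theta_{k,l}(F_{k,l}\circ h')(b),\qquad\theta_{k,l}F(b)=\sum_{z\in\IZ^{d-2}}F(z+kb)\,e(l\langle z,b\rangle).
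\]

\emph{Step 1: the average over $s$.} Extend the integral to a full period, and use Parseval's identity and the divisor bound. The mean square in $s$ is
\[
\lessapprox\delta^{-1}\sum_{k,l}|\theta_{k,l}(F_{k,l}\circ h')(b)|^2 .
\]

\emph{Step 2: the average over $b$ and $h'$.} We show that the mean of $|\theta_{k,l}(F\circ h')(b)|^2$ is $\lessapprox\delta^{2-d}\|F\|_2^2$ when $kl\neq0$ and $F$ is supported in $|z|\ll|k|$. Let
\[
[F](a,a^*)=\int F(z+a)\overline{F(z)}\,e(\langle z,a^*\rangle)\,dz,
\]
so that $|[F]|\le\|F\|_2^2$. Poisson summation gives
\[
|\theta_{k,l}(F\circ h')(b)|^2=\sum_{a,a^*\in\IZ^{d-2}}[F](h'a,h'a^*)\,e(\langle la+ka^*,b\rangle).
\]
Majorize the law of $b$ by a nonnegative function of bounded mass whose Fourier transform is supported in the ball of radius $1/\delta$. Only terms with $|la+ka^*|\le1/\delta$ and $|a|\ll|k|$ survive.

Let $q=\gcd(k,l)$. If $q\le1/\delta$, each coordinate of $la+ka^*$ takes $O(1/(q\delta))$ values, and each value arises in $O(q)$ ways. So there are $O(\delta^{2-d})$ terms, as required.

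If $q>1/\delta$, the surviving terms are $(a,a^*)=(k'c,-l'c)$ with $c\in\IZ^{d-2}$, where $k'=k/q$ and $l'=l/q$. They all have the same coefficient. The mean of their sum over $h'$ is
\[
\|F\|_2^2+\int[F](k'c,-l'c)\,\rho'(c)\,dc,
\]
where $\rho'$ is the function $\rho$ for $\phi_\delta$ in dimension $d-2$. Counting lattice points in $|c|\ll\delta^{-1-\epsilon}$, and using \eqref{eq:rhog} outside this ball, we get $\|\rho'-1\|_1\lessapprox\delta^{2-d}$. Finally, by Plancherel's theorem,
\[
\left|\int[F](k'c,-l'c)\,dc\right|=|k'|^{2-d}\left|\iint F(z')\overline{F(z)}\,e\bigl(-\tfrac{l'}{k'}\langle z,z'\rangle\bigr)\,dz\,dz'\right|\le\frac{\|F\|_2^2}{|k'l'|^{n-1}} .
\]

\emph{Step 3: the average over $h$.} Let $p=(0,b',t)$, where $b'$ and $t$ are independent and have smooth bump densities of width $\delta$ about $0$ and $1$ respectively. Choose $h\in G_{O(\delta)}$, depending smoothly on $p$, with $h\mathbf e=p$. By Poisson summation in $k$ and $l$,
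\begin{align*}
\sum_{k,l}\|F_{k,l}\|_2^2&=\sum_{i,j\in\IZ}\int f(x+jp)\overline{f(x)}\,e(i\langle x,p\rangle)\,dx\\
&=\sum_{i,j\in\IZ}\iint e(t(jl+ik))\,[\widetilde f(k,\cdot,l)](jb',ib')\,dk\,dl .
\end{align*}
The mean over $t$ produces a factor $O((1+\delta|jl+ik|)^{-2})$. The mean of $[F](jb',ib')$ over $b'$ is $(VF,F)$ for an operator $V$ of norm at most $1$. If $ij\ne0$, the kernel of $V$ is $e(\frac ij\langle z,z'\rangle)$ times a bump function of $z'-z$ of width $|j|\delta$ and mass $1$. By integration by parts, the kernel of $V^*V$ is $O(|j\delta|^{2-d}(1+|i|\delta|z'-z''|)^{-d})$. Schur's test gives $\|V\|\ll(\delta^2|ij|)^{1-n}$. So the mean of $\sum\|F_{k,l}\|_2^2$ is
\[
\ll\sup_{|k|,|l|\gg1/\delta}\ \sum_{i,j}(1+\delta|jl+ik|)^{-2}(1+\delta^2|ij|)^{-1}\ll\delta^{-1}.
\]
For the last inequality, in the range $|j|\le|i|$ we replace $|ij|$ by $j^2$ and sum over $i$ first. The other range is symmetric.

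The three steps together give $\delta^{-1}\delta^{2-d}\delta^{-1}=\delta^{-d}$.
\end{proof}

\section{A measure of dimension \texorpdfstring{$2n$}{2n}}

We first show that, outside a space of controlled dimension, the second moment is governed by the first.

\begin{prop}\label{prop:compact}
There are $k,c>0$, depending only on $d$, with the following property. Let $\psi$ be a smooth real density supported in $G_2$, with integral zero. Let $Q_\psi$ and $\rho_\psi$ be its form and its function $\rho$. Then for $E\ge1$,
\[
\|Q_\psi-\Pi_EQ_\psi\Pi_E\|\ll\|\rho_\psi\|_\cS+E^{-c}\|\psi\|_{C^k}.
\]
\end{prop}

\begin{proof}
We use Proposition \ref{prop:exp}, which gives $\|Q^0\|\ll\|\rho_\psi\|_\cS$. For coprime $p\ge1$ and $q\ne0$, the terms $(u,v)=(pu_0,qu_0)$ with $u_0\in\IZ^d\setminus\{0\}$ add up to the kernel
\[
p^{-d}e\bigl(\tfrac qp\omega(X)\bigr)\sum_c\chi_c(X)\rho_\psi(Xc/p).
\]
By Lemma \ref{lem:osc} with a point mass, its norm is $O(|pq|^{-n}\|\rho_\psi\|_\cS)$, and this is summable.

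It remains to treat $S=\sum_{u\wedge v\ne0}S_{u,v}$. Fix $A$ large, and then $k$ so large that the constant in \eqref{eq:symbol} is $O(\|\psi\|_{C^k})$. Normalize $\|\psi\|_{C^k}=1$. The function $S$ vanishes unless $r\gg1$ and $|\alpha|\Delta\ge1$.

For $K\ge1$, consider the pairs with $u\wedge v\ne0$, $|u|\asymp r$ and $|v-\alpha u|\le Kr/\Delta$. If there is one, then
\[
1\le|u\wedge v|\ll Kr^2/\Delta,\qquad1\le|v|\ll K|\alpha|\sqrt\Delta .
\]
We count these pairs row by row; a similar count appears in \cite{CH}. The $d$ points $(u_i,\Delta(v_i-\alpha u_i))$ belong to a planar lattice of covolume $\Delta$. They span the plane and lie in a disc of radius $O(K\sqrt\Delta)$ about the origin. That disc therefore contains $O(K^2)$ lattice points, so there are $O(K^{2d})$ pairs. Summing \eqref{eq:symbol} over dyadic $K$ gives
\[
|S|_*\ll\Delta^{1-n}\min(1,\alpha^2\Delta).
\]
Let $t=|x\wedge y|$. The integrand in Lemma \ref{lem:osc} thus vanishes unless $t\ge1/4$ and $|\alpha|\ll t$, and it is
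\begin{equation}\label{eq:integrand}
\ll t^{1-n}\min(1,|\alpha|t)\,|\alpha|^{-1}.
\end{equation}
Its integral is $\ll t^{1-n}\log(2+t)\ll t^{-1/2}$.

For large $Y$, apply Lemma \ref{lem:osc} to $(1-\kappa(|X|/Y)\kappa(\alpha/Y))S$. The points $(x,y)$ with $t\ge Y^{1/10}$ or $\ell(x,y)\le Y^{-1/10}$ contribute $O(Y^{-1/20})$ to the supremum. At the other points $|\alpha|\ll Y^{1/10}$. So a term of the integrand can be nonzero only if the matrix at which it is evaluated, $(x,y/\alpha)$ or $(x/\alpha,y)$, has norm $\gg Y$. Both columns of that matrix have length $\gg1$, so $|x||y|\gg|\alpha|Y$. Hence $|\alpha|t\ll t^3/(\ell^2Y)\le Y^{-1/2}$, and \eqref{eq:integrand} has integral $O(Y^{-1/2})$ over this range. This part of $S$ therefore gives an operator of norm $O(Y^{-1/20})$.

The part $\kappa(|X|/Y)\kappa(\alpha/Y)S$ gives a kernel supported in $|X|\le2Y$, $\Delta\gg1$, with $C^2$ norm $Y^{O(1)}$. Its image under the harmonic oscillator of $\IR^{2d}$ has $L^2$ norm $Y^{O(1)}$. So it differs from its compression by $\Pi_E$ by at most $Y^{O(1)}/E$ in Hilbert--Schmidt norm. Take $Y$ to be a small power of $E$.
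\end{proof}

Next we need to thin out a measure while almost preserving one matrix average and many scalar averages. Sparsification by repeated partial coloring is due to Reis and Rothvoss \cite{RR}, and linear constraints were added in \cite{LWZ}. For the version below, Beck's pigeonhole argument \cite{Be} suffices. We use the inequality \cite[Theorem 4.1]{Tr}
\begin{equation}\label{eq:tropp}
\Pr\Bigl(\bigl\|\textstyle\sum\pm H_i\bigr\|\ge s\Bigr)\le2m\exp\Bigl(-s^2\big/\,2\bigl\|\textstyle\sum H_i^2\bigr\|\Bigr),
\end{equation}
valid for Hermitian $m\times m$ matrices $H_i$ and independent uniform signs.

\begin{lemma}\label{lem:sparse}
Let $\nu$ be a probability measure on $\cK$. Let $H(g)$ be a continuous family of positive semidefinite $m\times m$ matrices with $\|H(g)\|\le L$ and $\|\int H\,d\nu\|\le1$. Let $\lambda:\cK\to[-1,1]^p$ be continuous, and let $0<\eta\le\theta\le1/10$. Then there is a probability measure $\nu'$ on at most
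\[
N_0=O\bigl(\theta^{-2}L\log2m+p\log(1/\eta)\bigr)
\]
points of $\supp\nu$, such that $\|\int H\,d(\nu'-\nu)\|\ll\theta$ and $|\int\lambda\,d(\nu'-\nu)|_\infty\ll\eta$.
\end{lemma}

\begin{proof}
We may assume that one coordinate of $\lambda$ is the constant $1$ and, by continuity, that $\nu$ has finite support. We reduce the support in stages. Suppose that the current measure has $N>N_0$ atoms $g_i$ with weights $w_i$, and that $\sum w_i\le2$ and $\|\sum w_iH(g_i)\|\le2$.

The $N'=\lceil N/2\rceil$ lightest atoms have $w_i\le4/N$, so $\|\sum w_i^2H(g_i)^2\|\le8L/N$, where the sum is over these atoms. By \eqref{eq:tropp}, at least half of the $2^{N'}$ choices of signs on them satisfy
\[
\bigl\|\textstyle\sum\pm w_iH(g_i)\bigr\|\ll(L\log(2m)/N)^{1/2}.
\]
Cut $[-2,2]^p$ into at most $2^{N'/10}$ cubes of side $O(2^{-N'/(10p)})$. At least $2^{0.9N'-1}$ of these choices place $\sum\pm w_i\lambda(g_i)$ in the same cube. A Hamming ball of radius $N'/10$ has at most $2^{N'/2}$ points, so two of them differ in at least $N'/10$ places.

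Let $(s_i)$ be half their difference, with its sign chosen so that $s_i=-1$ at least $N'/20$ times. Replace $w_i$ by $(1+s_i)w_i$. This removes at least $N/40$ atoms. It changes $\int H$ by $O((L\log(2m)/N)^{1/2})$ and $\int\lambda$ by $O(2^{-N/(20p)})$.

Repeat until $N\le N_0$. The values of $N$ decrease geometrically. If the constant in $N_0$ is large, the total changes are therefore at most $\theta$ and $\eta$, and the two bounds by $2$ persist throughout. Finally, normalize the mass.
\end{proof}

\begin{prop}\label{prop:step}
Fix $0<\epsilon<1$ and $C_2\ge1$, and let $\delta$ be sufficiently small in terms of them. Let $\nu$ be a probability measure on $\cK$ with $\|Q_\nu\|\le C_2$. Then there is a probability measure $\nu'$ on at most $\delta^{-d-(d+1)\epsilon}$ points of $\supp\nu$ such that
\[
\|Q_{\phi_\delta*\nu'}\|\le\|Q_\nu\|+\delta^{\epsilon/2}.
\]
\end{prop}

\begin{proof}
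Since $Tf(hg)=T(f\circ h)(g)$, we have $\|Q_{\phi_\delta*\nu}\|\le\|Q_\nu\|$. So it suffices to arrange that $\|Q_\psi\|\ll\delta^\epsilon$ for $\psi=\phi_\delta*(\nu'-\nu)$. For any choice of $\nu'$ we have $\|\psi\|_{C^k}\le\delta^{-O(1)}$. Take $E=\delta^{-C_1}$ with $C_1$ large. Proposition \ref{prop:compact} gives
\begin{equation}\label{eq:step}
\|Q_\psi\|\ll\Bigl\|\int\Pi_EQ^g\Pi_E\,d(\nu'-\nu)\Bigr\|+\Bigl\|\int(\rho^g-1)\,d(\nu'-\nu)\Bigr\|_\cS+\delta .
\end{equation}

Decompose $\rho^g-1$ smoothly into dyadic shells $|x|\asymp R$. The shells near the origin do not depend on $g$, so they contribute nothing to \eqref{eq:step}. By \eqref{eq:rhog}, those with $R>\delta^{-1-\epsilon}$ contribute $O(\delta)$. Rescale each remaining shell to unit size, and expand its piece in a Fourier series on a fixed cube. By \eqref{eq:rhog} again, the frequencies beyond $\delta^{-1-\epsilon}$ contribute $O(\delta)$. There remain $p\ll\delta^{-d-d\epsilon}\log(1/\delta)$ real coefficients, each of size at most $\delta^{-O(1)}$. After scaling they define a continuous map $\lambda:\cK\to[-1,1]^p$. The middle term of \eqref{eq:step} is then at most
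\[
\delta^{-O(1)}\Bigl|\int\lambda\,d(\nu'-\nu)\Bigr|_\infty+O(\delta).
\]

Apply Lemma \ref{lem:sparse} to $H(g)=\Pi_EQ^g\Pi_E/C_2$, with $\theta=\delta^\epsilon$ and with $\eta$ a large fixed power of $\delta$. We have $\log m\ll\log(1/\delta)$, and Proposition \ref{prop:ball} allows $L=\delta^{-d-\epsilon}$. The number of atoms is $O(\delta^{-d-d\epsilon}\log^2(1/\delta))$, and \eqref{eq:step} is $O(\delta^\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ms}\textup{(b)} for $f\in C_c^\infty$]
Start with a smooth probability measure on $G_{1/2}$. Its form is bounded by part (a), and we let $C_2$ be its norm plus $1$. Choose $\epsilon_j\to0$ so slowly that $\epsilon_j\ge j^{-1/2}$ and that, for large $j$, Proposition \ref{prop:step} applies with $\epsilon=\epsilon_j$ and $\delta=2^{-j}$.

Call the starting measure $\nu_{j_0}$, with $j_0$ large. For $j>j_0$, apply the proposition to $\nu_{j-1}$ to obtain $\nu_j'$, and set $\nu_j=\phi_{2^{-j}}*\nu_j'$. Since $\sum_{j>j_0}2^{-\sqrt j/2}\le1$, induction shows that every $\nu_j$ is supported in $\cK$ and has $\|Q_{\nu_j}\|\le C_2$.

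Let $\nu$ be a weak limit point. For $f\in C_c^\infty$ the function $Tf$ is continuous, so \eqref{eq:ms} holds for $\nu$ with $C=C_2$. For each $j$, the support of $\nu$ lies within $2^{1-j}$ of the atoms of $\nu_j'$, of which there are at most $2^{j(d+o(1))}$. So its upper Minkowski dimension is at most $d$.
\end{proof}

\section{From the mean square to almost sure bounds}\label{sec:metric}

We first complete the proof of Theorem \ref{thm:ms}. Let $\nu$ be a compactly supported probability measure that satisfies \eqref{eq:ms} on $C_c^\infty$. Then $|\int Tf\,d\nu|\ll\|f\|_2$ on that space. So the Radon measure $f\mapsto\int\sum_{u\ne0}f(gu)\,d\nu$ has a density in $1+L^2$. It follows that
\begin{equation}\label{eq:L1}
\int\sum_{u\in\Lambda\setminus\{0\}}|f(gu)|\,d\nu\ll\|f\|_1+\|f\|_2
\end{equation}
for all Borel $f$. Approximation in $L^1\cap L^2$ and Fatou's lemma now give \eqref{eq:ms} in general.

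\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\nu$ be as in either part of Theorem \ref{thm:ms}. The passage to \eqref{eq:schmidt} is Schmidt's argument \cite{Sc}. For a Borel set $B$ of finite volume, M\"obius inversion gives
\[
\mathcal R(B):=\#(g\Lambda_\prim\cap B)-\frac{\vol(B)}{\zeta(d)}=\sum_{k\ge1}\mu(k)\,T\mathbf 1_{B/k}(g).
\]
The series converges absolutely almost everywhere by \eqref{eq:L1}. As $\sum k^{-n}<\infty$, the bound \eqref{eq:ms} gives $\int\mathcal R(B)^2\,d\nu\ll\vol(B)$.

Given a nested family, there are increasing Borel sets $C_k$ of volume $k$ such that $C_k\subset B_t\subset C_{k+1}$ whenever $k<v_t\le k+1$. To construct $C_k$, take the union of the $B_t$ with $v_t\le k$. Add to it the part of the intersection of the other $B_t$ that lies in a suitable ball about the origin, possibly of infinite radius. Put $C_0=\emptyset$.

An interval $(0,k]$ with $k\le2^j$ is a disjoint union of at most $j+1$ dyadic intervals. Hence
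\[
\max_{k\le2^j}\mathcal R(C_k)^2\le(j+1)\sum_{(a,b]}\mathcal R(C_b\setminus C_a)^2,
\]
where the sum is over the dyadic subintervals of $(0,2^j]$ with integer endpoints. The right side has mean $O(j^22^j)$. By Markov's inequality and the Borel--Cantelli lemma, almost surely the left side is at most $2^jj^{3+2\epsilon}$ for all large $j$. Interpolating between $C_k$ and $C_{k+1}$ costs $O(1)$, and \eqref{eq:schmidt} follows for $\nu$-almost every $g$. The same argument with $T\mathbf 1_B$ in place of $\mathcal R(B)$ handles all lattice points. A countable partition of unity on $M$ now proves (a).

For (c), each map $g\mapsto gu$ is Lipschitz, so $\bigcup_{u\in\Lambda}\mathcal Zu$ lies in a Borel set of Lebesgue measure zero. Let $B_t$ be the centered ball of volume $t$ with this set removed.

Finally, let $\nu$ be the measure of Theorem \ref{thm:ms}(b). We have shown that \eqref{eq:schmidt} holds $\nu$-almost everywhere for every nested family. By (c), its support has positive $2n$-dimensional Hausdorff measure. Its Hausdorff and Minkowski dimensions are therefore both $2n$, which proves (b).
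\end{proof}

\end{document}
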